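\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\z}{\mathbb Z}
\newcommand{\n}{\mathbb N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Relative Growth and Distortion of\\ Cyclic Subgroups in Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, up to a polylogarithmic factor, the length functions which finitely generated groups of integer matrices induce on their infinite cyclic subgroups. We show that every superadditive function $f$ whose value $f(r)$ can be computed in time slightly less than $r$ is equivalent to both the relative growth and the distortion of a cyclic subgroup in a finitely generated subgroup of one fixed group $\SL_d(\z)$. We determine exactly for which $\alpha$ the function $r^\alpha$, or $2^{r^\alpha}$, is the distortion of a cyclic subgroup of a linear group. A wide class of intermediate functions is realized in finitely presented groups of integer matrices.
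\end{abstract}

\section{Introduction and Background}

Each finitely generated group $G$ comes with a finite generating set, and $|g|_G$ is the word length of $g\in G$. We put $\n=\{1,2,\dots\}$, $\lg t=\log_2(2+t)$ and $[a,b]=aba^{-1}b^{-1}$. For functions on $\n$ we write $f\preceq g$ if $f(r)\le Cg(Cr)$ for some $C$ and all $r$, and $f\approx g$ if $f\preceq g\preceq f$.

\begin{defn}
Let $H=\langle u\rangle$ be an infinite cyclic subgroup of a finitely generated group $G$. Its \emph{relative growth} and its \emph{distortion} are
$$g_H^G(r)=\#\{N\in\z:|u^N|_G\le r\},\qquad \Delta_H^G(r)=\max\{N:|u^N|_G\le r\}.$$
\end{defn}

Both invariants are determined by $\ell(N)=|u^N|_G$. This is a \emph{length function} on $\z$: it takes non-negative integer values, vanishes only at $0$, and satisfies $\ell(-N)=\ell(N)$ and $\ell(N+N')\le\ell(N)+\ell(N')$.

When $G$ is arbitrary, the possibilities are known. Olshanskii \cite{O1} realized, up to a bounded factor, every length function whose balls grow at most exponentially, and in \cite{O2} he treated finitely presented groups $G$. Davis and Olshanskii \cite{DO} proved that, up to equivalence, the distortion functions of $\z$ are the superadditive functions $f:\n\to\n$, that is, those with $f(r+r')\ge f(r)+f(r')$. They also proved that the relative growth functions of $\z$ are the superadditive functions with $f\preceq2^r$. In both statements $G$ may be taken solvable.

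Linear groups are more rigid. Lubotzky, Mozes and Raghunathan \cite{LMR} showed that a distorted element of a finitely generated linear group has a unipotent power (see also \cite[Section 1.1]{CC}). Osin proved that relative growth in polycyclic groups is exponential or at most polynomial \cite{Os3}, and that distortion functions in nilpotent groups are powers $r^q$ with $q$ rational \cite{Os2}. Lubotzky asked whether relative growth in solvable groups and in linear groups is always polynomial or exponential \cite{GH}. Osin \cite{Os1} answered in the negative for both classes. For solvable groups he also described the relative growth functions of cyclic subgroups, up to a polynomial equivalence.

We are not aware of a corresponding description, or of a general realization theorem, for linear groups, and the aim of this paper is to give both. Many distortion functions of \emph{non-cyclic} subgroups are known to occur in $F_2\times F_2$ \cite{M,OS}. However, a cyclic subgroup is undistorted in every finitely generated subgroup of $F_2\times F_2$ that contains it.

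All our groups are obtained by slowing down the following example.

\begin{ex}\label{A}
Let $\lambda=(3+\sqrt5)/2$ and $\cO=\z[\lambda]$. The polycyclic group
$$A=\left\{\begin{pmatrix}1&a_1&a_3\\0&\lambda^k&a_2\\0&0&1\end{pmatrix}:a_i\in\cO,\ k\in\z\right\}$$
embeds in $\SL_6(\z)$. Put $\xi=I+E_{12}$, $\eta=I+E_{23}$, $z^a=I+aE_{13}$ for $a\in\cO$, and $z=z^1$. The elements $z^a$ are central, $\xi^N\eta\xi^{-N}=z^N\eta$, and the normal closure of $\eta$ is abelian. The subgroups $\langle\xi\rangle$ and $\langle z\rangle$ are exponentially distorted (Lemma \ref{digits}).
\end{ex}

\section{Summary of Main Results}

A \emph{machine} is a nondeterministic multitape Turing machine. Integers are written in binary, and a machine always reads its whole input. The \emph{time} of an accepted input is the length of its shortest accepting computation. Two functions $\ell,\ell'$ on $\z\setminus\{0\}$ \emph{agree up to a polylogarithmic factor} if $\ell\le C\ell'\lg^C\ell'$ and $\ell'\le C\ell\lg^C\ell$ for some $C$.

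In the statements below, $d$ and $\gamma$ are absolute constants. The first three theorems are proved in Section \ref{proofs}.

\begin{theorem}\label{length}
Let $\ell$ be a length function on $\z$.
\begin{enumerate}
\item The following conditions are equivalent.
\begin{enumerate}
\item For some $m$ there are a finitely generated group $\Gamma\le\GL_m(\z)$ and $u\in\Gamma$ such that $|u^N|_\Gamma$ and $\ell(N)$ agree up to a polylogarithmic factor.
\item The same holds with $\Gamma\le\SL_d(\z)$.
\item Some machine accepts every integer $N\ne0$, in a time which agrees with $\ell(N)$ up to a polylogarithmic factor.
\end{enumerate}
\item If $\ell(N)$ can be computed from $N\neq0$ in $O(\ell(N)/\lg^\gamma\ell(N))$ steps, then there are a finitely generated $\Gamma\le\SL_d(\z)$ and $u\in\Gamma$ with $|u^N|_\Gamma=\Theta(\ell(N))$.
\end{enumerate}
\end{theorem}

Thus, up to logarithms, computational complexity is the only restriction that linearity over $\z$ imposes. The next statement is the counterpart for linear groups of the realization theorems of \cite{DO}.

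\begin{theorem}\label{functions}
Let $f:\n\to\n$ be superadditive, and suppose that $f(r)$ can be computed in $O(r/\lg^\gamma r)$ steps. Then there are a finitely generated $\Gamma\le\SL_d(\z)$ and an infinite cyclic $H\le\Gamma$ with $g_H^\Gamma\approx\Delta_H^\Gamma\approx f$.
\end{theorem}

Every function $r\,h(\lfloor\log_2r\rfloor)$ with $h$ nondecreasing is superadditive. So the theorem realizes, for instance,
$$r\lg\lg r,\qquad r\lg r,\qquad r^{\sqrt2},\qquad r^{\lg r},\qquad 2^{r^{2/3}}.$$
For the two standard scales of functions we obtain an exact answer, valid over every field. Put $f_\alpha(r)=r^\alpha$ if $\alpha>1$, and $f_\alpha(r)=2^{r^\alpha}$ if $0<\alpha<1$.

\begin{defn}\label{adm}
A real number $\alpha>0$ is \emph{admissible} if there are a machine and a constant $C$ with the following properties. The machine accepts only pairs $(i,j)$ of non-negative integers with $i\le\alpha j$. For every $j\geq1$ it accepts some pair $(i,j)$ with $i\ge\alpha j-C$ in time at most $2^{Cj}$.
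\end{defn}

For example, $\alpha$ is admissible if its first $m$ binary digits can be computed in time $2^{O(2^m)}$. Conditions of this kind appear in the study of Dehn functions in \cite{SBR}.

\begin{theorem}\label{spectrum}
For $\alpha>0$, $\alpha\ne1$, the following conditions are equivalent.
\begin{enumerate}
\item Some cyclic subgroup of a finitely generated linear group, over some field, has distortion equivalent to $f_\alpha$.
\item There are a finitely generated $\Gamma\le\SL_d(\z)$ and an infinite cyclic $H\le\Gamma$ with $g_H^\Gamma\approx\Delta_H^\Gamma\approx f_\alpha$.
\item The number $\alpha$ is admissible.
\end{enumerate}
\end{theorem}

In Section \ref{fp} we make the ambient group finitely presented.

\begin{theorem}\label{presented}
\begin{enumerate}
\item For some $m$ there are a finitely presented $\Gamma\le\SL_m(\z)$ and $u\in\Gamma$ with $|u^N|_\Gamma=\Theta(\lg^2|N|)$ for $N\ne0$. The relative growth and the distortion of $\langle u\rangle$ are equivalent to $2^{\sqrt r}$.
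\item Let $f$ be a function as in Theorem \ref{functions} with $rf(r)\preceq f(r)$, or let $f=f_\alpha$ with $\alpha<1$ admissible. Then for some $m$ there are a finitely presented $\Gamma\le\SL_m(\z)$ and an infinite cyclic $H\le\Gamma$ with $g_H^\Gamma\approx\Delta_H^\Gamma\approx f$.
\end{enumerate}
\end{theorem}

The condition $rf(r)\preceq f(r)$ already holds for $r^{\lg r}$. Part (2) uses the recent theorem that every finitely presented group embeds in a group of type $F_3$, proved in the preprints \cite{BM} and \cite{OA}. None of our other results depends on that theorem.

The main construction has three steps. Section \ref{cert} develops a version of Higman's benign subgroups \cite{H} which stays inside integer matrix groups and assigns a cost to each element. Section \ref{machines} shows that a computation of length $\tau$ can be encoded at cost $\tau\lg^{O(1)}\tau$. The difficulty there is to tell positive words from arbitrary group words. The same difficulty arises when Turing machines are simulated by $S$-machines, which was done in time $\tau^3$ by Sapir, Birget and Rips \cite{SBR} and in time $\tau^{1+\varepsilon}$ by Chornomaz and Wagner \cite{CW}. Section \ref{transfer} turns costs into word lengths, up to a bounded factor. It combines Higman's rope trick \cite[Lemma IV.7.6]{LS} with Mihailova's fibre products \cite{M}, whose word lengths were related to areas by Olshanskii and Sapir \cite{OS}.

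\section{Subgroups with Certificates}\label{cert}

We begin with a standard estimate in the group $A$. For $a\in\cO$ let $\|a\|$ be the larger of the absolute values of $a$ and of its Galois conjugate. The conjugate of $\lambda$ is $\lambda^{-1}$.

\begin{lemma}\label{digits}
Every $a\in\cO$ is a sum $\sum_{|j|\le m}a_j\lambda^j$ with $m=O(\lg\|a\|)$ and uniformly bounded integers $a_j$. Moreover, $|\xi^N|_A=O(\lg|N|)$, and $|z^a|_A=\Theta(\lg\|a\|)$ for $a\ne0$.
\end{lemma}

\begin{proof}
Greedily subtract bounded multiples of $\lambda^m,\dots,\lambda,1$ from $a$, until its absolute value is below $1$. This changes the conjugate by a bounded amount. Then reduce the conjugate in the same way, using negative powers. The remainder has bounded norm, so it is a bounded integer combination of $1$ and $\lambda$.

Conjugation by $\mathrm{diag}(1,\lambda,1)$ and Horner's rule now give $|I+aE_{12}|_A=O(\lg\|a\|)$. Also $z^a=[I+aE_{12},\eta]$. The lower bound holds because the entries of a matrix are at most exponential in its word length.
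\end{proof}

Say that a group has \emph{degree} at most $m$ if it embeds in $\SL_m(\z)$. Finitely generated free groups have degree at most $2$. If two groups have degree at most $m$, then their direct product has degree at most $2m$. By a theorem of Danciger, Gu\'eritaud and Kassel \cite[Section 1.2]{DGK}, their free product has degree at most $m(m+1)/2+1$.

In this section and the next, all ambient groups $P,P',J,J'$ are finitely generated and of finite degree. A direct or free product is generated by the union of the generating sets of its factors.

\begin{defn}\label{certified}
Let $M$ be a finitely generated group, and let $\pi:M\to P$ and $\psi,\psi':M\to\SL_m(\z)$ be homomorphisms. Put $E=\{h\in M:\psi(h)=\psi'(h)\}$. The subgroup $R=\pi(E)$, together with these data, is a \emph{certified subgroup} of $P$. We call $m$ the \emph{degree of the certificate}. The \emph{cost} of $p\in R$ is
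$$\kappa_R(p)=\min\{|h|_M:h\in E,\ \pi(h)=p\}.$$
\end{defn}

The cost is symmetric and subadditive. We may assume that $M$ is free, by passing to the free group on its generators. We may then assume that $\psi$ and $\psi'$ are injective, by replacing them with $h\mapsto(h,\psi(h))$ and $h\mapsto(h,\psi'(h))$. Neither change affects $R$ or $\kappa_R$. Several equations between homomorphisms can be combined into one by taking a direct product.

\begin{lemma}\label{ops}
Let $R,R'$ be certified subgroups of $P$. The following subgroups are certified, with the indicated costs $\kappa$.
\begin{enumerate}
\item Any finitely generated subgroup, with $\kappa$ its own word length.
\item The image of $R$ under a homomorphism $\alpha:P\to P'$, with $\kappa(p')=\min\{\kappa_R(p):p\in R,\ \alpha(p)=p'\}$.
\item The preimage of $R$ under a homomorphism $\alpha:P'\to P$, with $\kappa(p')=|p'|_{P'}+\kappa_R(\alpha(p'))$.
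\item $R\cap R'$, with $\kappa=\kappa_R+\kappa_{R'}$.
\item $\langle R,R'\rangle$, with $\kappa\le\kappa_R$ on $R$ and $\kappa\le\kappa_{R'}$ on $R'$.
\item $\langle pqp^{-1}:p\in R,\ q\in R'\rangle$, with $\kappa(pqp^{-1})\le2\kappa_R(p)+\kappa_{R'}(q)$.
\end{enumerate}
The degree of the new certificate is bounded in terms of the degrees of the given certificates and of $P,P'$.
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate. Let $M,E,\pi$ and $M',E',\pi'$ be the data for $R$ and $R'$. For (3) use $P'\times M$ with the additional equation $\alpha(p')=\pi(h)$. For (4) use $M\times M'$ with the additional equation $\pi(h)=\pi'(h')$.

For (5), make $M,M'$ free and the four maps to matrix groups injective. Take the two induced maps from $M*M'$ to the free product of the target groups. They send reduced words to reduced words, so they agree on a reduced word exactly when they agree on each syllable. Their equalizer is therefore $E*E'$, whose image in $P$ is $\langle R,R'\rangle$.

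For (6), require in addition that the image under the retraction $M*M'\to M$ be trivial. This cuts out the subgroup of $E*E'$ generated by all $hh'h^{-1}$ with $h\in E$, $h'\in E'$.
\end{proof}

We next encode subsets by subgroups. Let $\widehat J=J*\langle x\rangle$ and $x_g=gxg^{-1}$ for $g\in J$. For $D\subseteq J$ let $\Phi(D)=\langle x_g:g\in D\rangle$. The group $\Phi(J)$ is the kernel of the retraction $\widehat J\to J$, and it is free on the elements $x_g$. The \emph{support} of $Z\in\Phi(J)$ is the set of those $g$ for which $x_g$ has nonzero exponent sum in $Z$. A homomorphism $\alpha:J\to J'$ extends to $\widehat\alpha:\widehat J\to\widehat{J'}$, with $\widehat\alpha(x_g)=x_{\alpha(g)}$.

\begin{defn}
A certified subgroup $R$ of $\widehat J$ \emph{recognizes} $D\subseteq J$ if $\Phi(D)\le R\le\Phi(J)$ and every element of $R$ has support in $D$. It does so \emph{exactly} if $R=\Phi(D)$. The \emph{cost} of $g\in D$ is $\kappa_R(x_g)$.
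\end{defn}

\begin{lemma}\label{sets}
The set $\{1\}$ is recognized exactly. The recognized sets, and also the exactly recognized sets, are closed under the following operations:
\begin{itemize}
\item union and intersection of two sets;
\item homomorphic images and preimages;
\item $D\mapsto aD$ for $a\in J$, and $D\mapsto HD$ for a finitely generated $H\le J$.
\end{itemize}
The cost of an element of the new set is at most a constant times the sum of the costs of the elements from which it is obtained. To this sum one adds $|h|_H$ for an element $hg\in HD$, and $|g|$ for an element $g$ of a preimage. Degrees are bounded as in Lemma \ref{ops}.
\end{lemma}

\begin{proof}
The subgroup $\langle x\rangle$ recognizes $\{1\}$. If $R,R'$ recognize $D,D'$, then
$$\langle R,R'\rangle,\quad R\cap R',\quad\widehat\alpha(R),\quad aRa^{-1},\quad\langle hRh^{-1}:h\in H\rangle$$
recognize $D\cup D'$, $D\cap D'$, $\alpha(D)$, $aD$ and $HD$, respectively. Exactness is preserved, and Lemma \ref{ops} gives the costs. For the preimage under $\alpha:J'\to J$, intersect the set $(J'\times1)(1\times D)\subseteq J'\times J$ with the graph of $\alpha$, which is a finitely generated subgroup, and project to $J'$.
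\end{proof}

\section{Simulating Turing Machines}\label{machines}

\subsection{Recognizing Positive Words}

A positive word of length $k$ can be cut into about $\sqrt k$ blocks of about $\sqrt k$ letters each. We will check the blocks recursively. We must also check that the word is a \emph{positive} product of its blocks. This is an instance of the same problem, with blocks serving as letters. Each level of the recursion loses a constant factor, and there are only about $\log\log k$ levels.

To make blocks into letters, fix an embedding $\iota:\widehat{F_2}\to F_2$, where $F_n$ denotes the free group of rank $n$. Put $\widetilde g=\iota(x_g)$ for $g\in F_2$. The elements $\widetilde g$ are a basis of a free subgroup. Let $J=F_2\times F_2$, and consider its subsemigroup
$$S=\{(\widetilde g_1\cdots\widetilde g_k,\ g_1\cdots g_k):k\ge1,\ g_j\in F_2\}.$$
The first coordinate of $s\in S$ determines $g_1,\dots,g_k$. We say that $s$ has $k$ \emph{factors} and \emph{size} $\sum_j(1+|g_j|)$.

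\begin{prop}\label{S}
There is a constant $\gamma_0$ such that $S$ is recognized, with cost $O(n\lg^{\gamma_0}n)$ on elements of size $n$.
\end{prop}

\begin{proof}
\emph{Step 1: at most two factors.} In $F_2^4$ let $a=(\iota(x),1,1,1)$. Let $H_1,\dots,H_4$ be the subgroups consisting, respectively, of the elements
$$(\iota(g),g,g,1),\quad(\iota(g),1,g,1),\quad(\iota(g),g,1,g),\quad(\iota(g),1,1,g)\qquad(g\in F_2).$$
Intersect $H_1aH_2\cup H_1aH_2H_3aH_4$ with $J\times1\times1$ and project to $J$. The result is the set $S_2$ of elements of $S$ with at most two factors. By Lemma \ref{sets}, $S_2$ is recognized exactly, with cost linear in the size.

\emph{Step 2: a rule of inference.} Write $F_4=F_2*F_2$. Let $\pi_1,\pi_2:F_4\to F_2$ be the retractions onto the two factors, and let $\pi_3:F_4\to F_2$ be an embedding. Put $\pi=(\pi_1,\pi_2):F_4\to J$ and
$$I=\widehat{F_4}\times F_2^3,\qquad W=\Phi(F_4)\times F_2^3.$$
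By Lemma \ref{ops}(3), $W$ is a certified subgroup of $I$ with cost $|w|_I$. For $w=(Z,v_1,v_2,v_3)\in W$ put
$$\alpha_0(w)=(v_1,v_2),\qquad\alpha_i(w)=(\iota\widehat\pi_i(Z),v_i)\quad(i=1,2,3),\qquad\zeta(w)=\widehat\pi(Z).$$
These maps are restrictions of homomorphisms defined on $I$. Let $\mu$ be the retraction of $\Phi(J)$ onto $\Phi(J\setminus S)$ which kills $x_s$ for all $s\in S$. We claim that
\begin{equation}\label{rule}
\text{if }\alpha_1(w),\alpha_2(w),\alpha_3(w)\in S\text{ and }\mu(\zeta(w))=1,\text{ then }\alpha_0(w)\in S.
\end{equation}
The map $\widehat\pi_3$ takes the basis of $\Phi(F_4)$ injectively into the basis of $\Phi(F_2)$. So $\alpha_3(w)\in S$ forces $Z=x_{h_1}\cdots x_{h_m}$ with $m\geq1$. The word $\zeta(w)=x_{\pi(h_1)}\cdots x_{\pi(h_m)}$ is positive and is killed by $\mu$, so all $\pi(h_j)$ lie in $S$. For $i=1,2$, the condition $\alpha_i(w)\in S$ gives $v_i=\pi_i(h_1)\cdots\pi_i(h_m)$. Hence $\alpha_0(w)=\pi(h_1)\cdots\pi(h_m)\in S$, which proves \eqref{rule}.

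\emph{Step 3: the subgroup.} Let $P=\widehat J*I*F(y,e,p_0,\dots,p_5)$, the last factor being free on the listed letters. Put $p=p_1p_2p_3p_4p_5$. For $q$ in the last factor and $w\in W$, write $q_w=wqw^{-1}$. The elements
$$y,\qquad x_g\ \ (g\in J),\qquad e_w,\ (p_0)_w,\dots,(p_5)_w\ \ (w\in W)$$
are part of a basis of the kernel of $P\to J*I$. Let $\Psi$ be the free group they generate. Define elements of $\Psi$ by
$$X_i(w)=x_{\alpha_i(w)}\ \ (0\le i\le3),\qquad X_4(w)=\zeta(w)y\zeta(w)^{-1},\qquad X_5(w)=y^{-1},$$
$$X(w)=X_1(w)\cdots X_5(w)=x_{\alpha_1(w)}x_{\alpha_2(w)}x_{\alpha_3(w)}[\zeta(w),y].$$
Let $T\le\Psi\times\Psi$ be generated by the following pairs:
\begin{itemize}
\item[(a)] $(q,q)$, for $q$ in the basis of $\Psi$;
\item[(b)] $((p_i)_w,X_i(w))$, for $0\le i\le5$ and $w\in W$;
\item[(c)] $((p_0^{-1}[e,p])_w,1)$, for $w\in W$;
\item[(d)] $(x_s,1)$, for $s\in S_2$.
\end{itemize}
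The pairs in (a)--(c) form finitely many families. Each family consists of the conjugates of one element of $P\times P$ by a homomorphic image of $J$ or of $W$. By Lemma \ref{ops} and Step 1, $T$ is certified in $P\times P$. A generator in (a)--(c) with index $g$ or $w$ has cost $O(1+|g|)$ or $O(1+|w|_I)$. A generator in (d) has cost linear in the size of $s$.

It follows that $R=\{Z\in\widehat J:(Z,1)\in T\}$ is certified. It lies in $\widehat J\cap\Psi=\Phi(J)$. We show that it recognizes $S$.

\emph{Step 4: supports.} Let $F=\Phi(J\setminus S)*\langle y\rangle$, and embed $F$ in the group $\Omega$ of all permutations of $F$ by the regular action. Every nontrivial element of $F$ acts with countably infinitely many cycles, all of them infinite. So all these elements are conjugate in $\Omega$.

We extend $\mu$ to a homomorphism $\Psi\to\Omega$. Put $\mu(y)=y$ and $\mu((p_i)_w)=\mu(X_i(w))$. Given $w$, let $a=\mu(X_0(w))$ and $b=\mu(X(w))$. We want to choose $\mu(e_w)$ so that it conjugates $b$ to $ab$.

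The total exponent sum of $b$ is the number of $i\in\{1,2,3\}$ with $\alpha_i(w)\notin S$. Suppose that $b=1$. Then this number is zero and $\mu(\zeta(w))$ commutes with $y$, so $\mu(\zeta(w))=1$. By \eqref{rule} we have $a=1$, and any choice works. Suppose that $b\ne1$. Then $ab\ne1$ as well, because either $a=1$, or $ab$ has positive total exponent sum. So a choice exists in this case too.

Now $\mu$ takes equal values on the two coordinates of every generator of $T$. Hence $\mu(R)=1$, and all elements of $R$ have support in $S$.

\emph{Step 5: costs.} For $q\in\Psi$ put $\omega(q)=\kappa_T(q,1)$, where $\kappa_T=\infty$ outside $T$. The function $\omega$ is symmetric and subadditive, and
$$\omega(q'qq'^{-1})\le\omega(q)+2\kappa_T(q',q').$$
The identity $(q,1)=(q,q')(q',q')^{-1}(q',1)$ shows that each of $\omega(q)$, $\omega(q')$ exceeds the other by at most $\kappa_T(q,q')+\kappa_T(q',q')$.

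Let $\theta(k)\in[1,\infty]$ be least such that $\omega(x_s)\le\theta(k)\,\mathrm{size}(s)$ for all $s\in S$ with at most $k$ factors. By (d), $\theta(2)$ is finite.

Let $k\ge2$, and let $s\in S$ have size $n$ and at most $k^2$ factors. Write $s=s_1\cdots s_m$, where $m\le k$ and each $s_j\in S$ has at most $k$ factors. The sizes of the $s_j$ add up to $n$. Choose $h_j\in F_4$ with $\pi(h_j)=s_j$ and $|h_j|=|s_j|_J=O(\mathrm{size}(s_j))$. Define $w\in W$ by
$$Z=x_{h_1}\cdots x_{h_m},\qquad v_i=\pi_i(h_1\cdots h_m).$$
Then $|w|_I=O(n)$, $\alpha_0(w)=s$ and $\zeta(w)=x_{s_1}\cdots x_{s_m}$. For $i=1,2,3$ the element $\alpha_i(w)$ lies in $S$, and it has $m$ factors and size $O(n)$.

The generators of $T$ with index $w$, and the pairs $(X_i(w),X_i(w))$, have cost $O(n)$. Using (b), then (c), then (b) again, we get
\begin{align*}
\omega(x_s)&\le\omega((p_0)_w)+O(n)\le2\,\omega(p_w)+O(n)\le2\,\omega(X(w))+O(n)\\
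&\le2\sum_{i=1}^3\omega(x_{\alpha_i(w)})+4\sum_{j=1}^m\omega(x_{s_j})+O(n).
\end{align*}
All the implied constants are absolute. Thus $\theta(k^2)\le C\theta(k)$, and so $\theta(2^{2^j})\le C^j\theta(2)$. This gives $\theta(k)=O(\lg^{\gamma_0}k)$ with $\gamma_0=\log_2C$. Finally, an element $s$ of size $n$ has at most $n$ factors, and $\kappa_R(x_s)=\omega(x_s)+O(n)$.
\end{proof}

\begin{cor}\label{positive}
Let $X$ be a finite alphabet. The set $X^+$ of nonempty positive words in the free group $F(X)$ is recognized, with cost $O(n\lg^{\gamma_0}n)$ on words of length $n$. The degree of the certificate is bounded independently of $X$.
\end{cor}

\begin{proof}
Choose distinct elements $g_a\in F_2$ for $a\in X$. Then $X^+$ is the preimage of $S$ under the homomorphism $a\mapsto(\widetilde g_a,g_a)$.
\end{proof}

\subsection{Constructing Costs with Prescribed Data}

\begin{prop}\label{print}
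Suppose that a machine starts with empty tapes and prints, from left to right, a word in the generators of a group $J$ and their inverses. Let $D\subseteq J$ be the set of values of the words printed in accepting computations. Then $D$ is recognized, and an element printed in a computation of length $\tau$ has cost $O(\tau\lg^{\gamma_0}\tau)$. The degree of the certificate is bounded in terms of the degree of $J$ alone.
\end{prop}

\begin{proof}
At the price of a constant factor in time, two work tapes suffice \cite{BGW}. Indeed, one guesses the whole sequence of transitions, printing as one goes, and records it on the first tape. One then replays it on the second tape, once for each original tape, to check that it is legal.

A tape is a pair of stacks. So we may assume that the machine has four stacks, which are empty at the start and at acceptance. We may also assume that a move changes the state, prints at most one letter, and pushes or pops at most one symbol. A move that pops $a$ is legal only if $a$ is on top of its stack.

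We model a stack in a free group by a padding device (cf.\ Kambites \cite{K}). Let $F$ be free on the stack symbols and a new letter $\sharp$. Represent a push of $a$ by $a\sharp$, and a pop of $a$ by $\sharp^{-j}a^{-1}\sharp$ with any $j\ge0$. Allow one more factor $\sharp^{-j}$ at the end. Suppose that a sequence of operations is legal and ends with the empty stack. Then the product is trivial if each $j$ is chosen to remove all trailing letters $\sharp$. The sum of these $j$ is the number of operations.

For the converse, follow the reduced form $V$ of the product, one operation at a time. We claim that $V$ is empty or ends in $\sharp$, and that each positive stack symbol in $V$ is either the first letter or follows a $\sharp$. A push causes no cancellation. For a pop, let $V'$ be the reduced form of $V\sharp^{-j}$. If $V'$ ends in $a$, say $V'=V''a$, then the new reduced form is $V''\sharp$. Otherwise it is $V'a^{-1}\sharp$. This proves the claim, and it shows that the inverse of a stack symbol, once present in $V$, is never cancelled. So if the final product is trivial, then every pop was legal and the stack ends empty.

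We thus obtain a finite directed graph with edges labelled in $F^4\times J$. Its vertices are the states, together with auxiliary vertices carrying the loops $\sharp^{-1}$. It has an initial vertex $q_0$ and a terminal vertex $q_1\ne q_0$. An element $g$ lies in $D$ exactly when some path from $q_0$ to $q_1$ has label $(1,g)$. A computation of length $\tau$ gives such a path of length $O(\tau)$.

Let $X$ be the set of edges. Map $F(X)$ to the free group on the vertices and a letter $t$, by sending an edge from $q$ to $q'$ to $qtq'^{-1}$. A word in $X^+$ is a path from $q_0$ to $q_1$ exactly when its image lies in $q_0\langle t\rangle q_1^{-1}$. Intersect $X^+$ with the preimage of this set and with the kernel of the label map $F(X)\to F^4$. The image of the intersection in $J$ is $D$.

Now apply Corollary \ref{positive} and Lemma \ref{sets}. The number of operations is fixed, and free groups have degree at most $2$. So the bound on the degree does not depend on the machine.
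\end{proof}

We will use the fact that a product of $k$ matrices from a fixed finite subset of $\GL_m(\z)$ can be computed in $O(k\lg^3k)$ steps. One multiplies along a balanced binary tree, using fast integer multiplication \cite{SS}. Put $\gamma=\gamma_0+3$.

Let $\cD\subseteq\z\times\n$ be the set of pairs accepted by a machine, and let $\tau(N,n)$ be the time of $(N,n)\in\cD$. Assume that $\cD$ contains a pair with $N=1$. Define
$$\ell_\cD(N)=\min\Big\{\sum_in_i\ :\ N=\sum_i\pm N_i,\ (N_i,n_i)\in\cD\Big\}.$$

\begin{prop}\label{pay}
The subgroup $\langle z\rangle$ of $A$ has a certificate of absolutely bounded degree whose cost $\kappa$ satisfies $\kappa(z^N)\ge\ell_\cD(N)$ for all $N$, and
$$\kappa(z^N)=O\big(n+\tau(N,n)\lg^\gamma\tau(N,n)\big)\quad\text{for all }(N,n)\in\cD.$$
\end{prop}

\begin{proof}
Consider the machine which guesses $(N,n)$ and runs the given machine on this pair. It then guesses words for $\xi^N$ and $\xi^n$, checks them by matrix multiplication, and prints $(\xi^N,\xi^n)\in A\times A$. By Lemma \ref{digits}, it can do this in $O(\tau\lg^3\tau)$ steps, where $\tau=\tau(N,n)$.

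Apply Proposition \ref{print}, and take the preimage under the homomorphism $(a,n)\mapsto(a,\xi^n)$ from $J_0=A\times\z$ to $A\times A$. We get a subgroup $R\le\widehat{J_0}$ which recognizes $D=\{(\xi^N,n):(N,n)\in\cD\}$ with cost $O(n+\tau\lg^\gamma\tau)$.

It remains to charge $n$ for each use of a pair $(N,n)$. Let $J=J_0\times\z$, and let $t$ generate the last factor. Let $\partial$ be the endomorphism of $\widehat J$ which fixes $J$ and sends $x$ to $xx_t^{-1}$. Thus $\partial x_g=x_gx_{gt}^{-1}$. Take a second, primed, copy of $R\le\widehat{J_0}$, and put $P=\widehat{J_0}*\widehat{J_0}{}'$. Define homomorphisms $\omega:P\to\widehat J$ and $\phi:P\to A$ by
$$\begin{array}{c|cccc}
&(a,n)&x&(a,n)'&x'\\ \hline
\omega&(a,n,0)&x&(a,n,n)&x^{-1}\\
\phi&a&\eta&1&\eta^{-1}
\end{array}$$
By Lemma \ref{ops}, the subgroup $T=\langle R,R'\rangle\cap\omega^{-1}(\partial\widehat J)$ is certified, and
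$$\kappa_T(Z)\ge\min\{|Y|_{\widehat J}:\partial Y=\omega(Z)\}.$$
We claim that $\phi(T)$ is the required certified subgroup.

Let $\delta=(\xi^N,n)\in D$ and $g=(\delta,0)\in J$. Then $\omega(x_\delta x'_\delta)=x_gx_{gt^n}^{-1}=\partial Y$, where
$$Y=x_gx_{gt}\cdots x_{gt^{n-1}}=g(xt)^nt^{-n}g^{-1}.$$
So $x_\delta x'_\delta$ lies in $T$ and has cost $O(n+\tau\lg^\gamma\tau)$. Since $\phi(x_\delta x_\delta')=z^N$, this gives the upper bound and shows that $z\in\phi(T)$.

Conversely, let $Z\in T$ and $\partial Y=\omega(Z)$. Then $Y\in\Phi(J)$, because $\partial$ induces the identity on $J$. Let $k_\delta,k'_\delta$ be the exponent sums of $x_\delta,x'_\delta$ in $Z$. They vanish unless $\delta\in D$.

Fix $\delta=(\xi^{N_\delta},n_\delta)\in D$, and let $e_j$ be the exponent sum of $x_{(\delta,j)}$ in $Y$. By the equation $\partial Y=\omega(Z)$, the difference $e_j-e_{j-1}$ equals $k_\delta$ for $j=0$, equals $-k'_\delta$ for $j=n_\delta$, and is zero otherwise. Almost all $e_j$ vanish. Hence $k_\delta=k'_\delta$, and $e_j=k_\delta$ for $0\le j<n_\delta$. It follows that $|Y|\ge\sum_\delta|k_\delta|n_\delta$.

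Since the normal closure of $\eta$ is abelian, $\phi(Z)$ depends only on the exponent sums of $Z$. So $\phi(Z)=z^N$ with $N=\sum_\delta k_\delta N_\delta$. Therefore $\phi(T)=\langle z\rangle$, and $\kappa_T(Z)\ge\ell_\cD(N)$.
\end{proof}

\section{From Costs to Word Lengths}\label{transfer}

\subsection{Fibre Products and Area}

Let $G$ be finitely generated, let $\cR\subset G$ be finite, and let $Q$ be the quotient of $G$ by the normal closure of $\cR$. For $g$ in this normal closure, $\Area(g)$ is the least number of conjugates of elements of $\cR^{\pm1}$ whose product is $g$. Given a hyperbolic group $G'$ with an epimorphism onto $Q$, let
$$\Gamma=\{(g,g')\in G\times G':g\text{ and }g'\text{ have the same image in }Q\}.$$

\begin{lemma}\label{fibre}
The group $\Gamma$ is finitely generated, and the following hold.
\begin{enumerate}
\item $\Area(g)=O(|(g,1)|_\Gamma)$ for $(g,1)\in\Gamma$.
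\item If $F$ is a finitely generated free group and two homomorphisms $\sigma,\sigma':F\to G$ agree in $Q$, then $|(\sigma(l)\sigma'(l)^{-1},1)|_\Gamma=O(|l|)$ for $l\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cR\times1$ together with lifts to $\Gamma$ of the generators of $G$ and of $G'$. The subgroup they generate maps onto $G'$ and contains the kernel of $\Gamma\to G'$. So it equals $\Gamma$.

(1) The group $G'$ has a finite presentation on the generators of $\Gamma$, with linear Dehn function. A word of length $r$ representing $(g,1)$ is trivial in $G'$. So it is freely equal to a product of $O(r)$ conjugates of the relators of $G'$ and their inverses. The image in $G$ of each of these finitely many relators is trivial in $Q$, and so has finite area.

(2) Lift the common map $F\to Q$ to $\sigma'':F\to G'$. Then $(\sigma,\sigma'')$ and $(\sigma',\sigma'')$ are homomorphisms $F\to\Gamma$. The element in question is the quotient of their values at $l$.
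\end{proof}

\begin{lemma}\label{annuli}
Let $G=G_0*\langle s\rangle$, let $F$ be a finitely generated free group, and let $\sigma,\sigma':F\to G_0$ be homomorphisms. Let $\cR$ consist of a finite set $\cR_0\subset G_0$ and of the elements $s\sigma(b)s^{-1}\sigma'(b)^{-1}$, for $b$ in the basis of $F$.

If $g\in G_0$ has finite area, then $g$ is a product in $G_0$ of conjugates of $k$ elements of $\cR_0^{\pm1}$ and of elements $g_1,\dots,g_q$ with the following property. There are $l_i\in F\setminus\{1\}$ and $g_i'\in G_0$ such that $\{g_i,g'_i\}=\{\sigma(l_i),\sigma'(l_i)\}$ and
$$k+\sum_{i=1}^q\big(|l_i|+\Area(g'_i)\big)\le\Area(g).$$
\end{lemma}

\begin{proof}
Take a van Kampen diagram for a word without $s$ that represents $g$. We allow $\Area(g)$ cells from $\cR$, and any number of cells labelled by relations of $G_0$. No $s$-edge lies on the boundary, so the cells containing $s$ form annular bands which do not cross.

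The two boundary components of such an annulus represent $\sigma(l)$ and $\sigma'(l)$, for some $l\in F$ of length at most its number of cells. For the outermost annuli, let $g_i$ and $g_i'$ be the values of the outer and inner components. The disc inside the $i$th of them has at least $\Area(g'_i)$ cells from $\cR$.

Replace each outermost annulus, together with its inside, by a single cell. This leaves a diagram without $s$-edges, which gives the required product. Factors with $l_i=1$ are trivial and may be omitted.
\end{proof}

\subsection{The Construction}\label{construction}

Fix a certificate $(M,\pi,\psi,\psi')$ of degree $m\geq2$ for the subgroup $\langle z\rangle$ of $A$, with $M$ free. Let $E$ be its equalizer and $\kappa$ its cost. Put $K_0=M\times\SL_m(\z)$, and define $\beta,\beta':M\to K_0$ by $\beta(h)=(h,\psi(h))$ and $\beta'(h)=(h,\psi'(h))$. Thus $\beta(h)=\beta'(h_1)$ holds only when $h=h_1\in E$. Let
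$$K=\langle K_0,c\mid[c,\beta'(b)]=1\text{ for }b\text{ in the basis of }M\rangle.$$
This HNN extension is finitely presented. Take a second copy $M'$ of $M$. Define $\sigma:M*M'\to K_0*\langle c\rangle$ and $\phi:M*M'\to A$ by
$$\sigma(h)=\beta(h),\qquad\sigma(h')=c\beta(h)c^{-1},\qquad\phi(h)=\pi(h),\qquad\phi(h')=1.$$

\begin{lemma}\label{bands}
Let $l\in M*M'$, and suppose that $\sigma(l)$ is a product of $k$ conjugates of the elements $[c,\beta'(b)]^{\pm1}$. Then $\phi(l)=\pi(h_1)\cdots\pi(h_q)$, where
$$h_i\in E,\qquad\sum_i|h_i|\le k,\qquad|h_i|\le|l|,\qquad q\le|l|.$$
\end{lemma}

\begin{proof}
Since $\pi(E)$ is central, we may replace $l$ by a shortest conjugate, and by cyclic permutations of it. We use induction on the number of syllables of $l$ as a cyclic word, which will also bound $q$. If $l$ lies in $M$ or $M'$, then the retraction $K\to M$ shows that $l=1$.

Otherwise $\sigma(l)$ is a cyclic word in which the elements $\beta(h)$, for the syllables $h$ of $l$, are separated alternately by $c$ and $c^{-1}$. Fill it by a diagram with at most $k$ cells containing $c$, and with cells for the relations of $K_0$. The $c$-bands starting on the boundary do not cross. So one of them joins the two ends of a cyclic subword $c^{\pm1}\beta(h)c^{\mp1}$.

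Both sides of this band represent $\beta'(h_1)$, for some $h_1\in M$ of length at most its number of cells. The subdiagram which the band cuts off shows that $\beta(h)=\beta'(h_1)$ in $K$, and hence in $K_0$. Therefore $h=h_1\in E$.

Remove the band and that subdiagram. We are left with a diagram for a conjugate of $\sigma(l_1)$, where $l_1$ is obtained from $l$ by moving the syllable $h$ to the other free factor. It has at most $k-|h|$ cells containing $c$. The word $l_1$ has fewer cyclic syllables than $l$, and $|l_1|\le|l|$. Finally $\phi(l)=\phi(l_1)\pi(h^{\pm1})$, because $\pi(h)$ is central.
\end{proof}

Let $L$ be the image of $\sigma$ in $K$, and put $\bar A=A/\langle z\rangle$. By Lemma \ref{bands}, $\phi$ induces a homomorphism $\chi:L\to\bar A$. For use in Section \ref{fp} we allow these data to be enlarged. Suppose that
\begin{equation}\label{enlarge}
\begin{gathered}
K\le K'\text{ with }K'\text{ finitely presented},\\
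L\le L'\le K'\text{ with }L'\text{ finitely generated, and }\chi\text{ extends to }L'.
\end{gathered}
\end{equation}
Let $Q$ be the HNN extension of $K'\times\bar A$ whose stable letter $s$ conjugates $(l,1)$ to $(l,\chi(l))$ for all $l\in L'$.

Add finitely many free generators to $K_0*\langle c\rangle$ to get a group $B$ mapping onto $K'$. Choose a finite set $\cR_B$ of normal generators of the kernel, and let $\Area_B$ be the corresponding area. Add finitely many free generators to $M*M'$ to get a free group $F$ mapping onto $L'$. Extend $\sigma$ and $\phi$ to homomorphisms $\sigma:F\to B$ and $\phi:F\to A$ which lift the maps $F\to L'\le K'$ and $F\to L'\to\bar A$. Put
$$G=(B\times A)*\langle s\rangle,\qquad\sigma'(l)=\sigma(l)\phi(l),\qquad\cR_0=\cR_B\cup\{z\}.$$
The quotient of $G$ by the set $\cR$ of Lemma \ref{annuli} is $Q$. The group $G$ is finitely presented, and its degree is bounded in terms of $m$. Form $\Gamma\le G\times G'$ as above, for any hyperbolic group $G'$ mapping onto $Q$, and put $u=(z,1)$.

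\begin{lemma}\label{bounds}
\begin{enumerate}
\item $|u^N|_\Gamma=O(\kappa(z^N))$.
\item If $|u^N|_\Gamma\le r$, then $z^N=z^k\phi(l_1)\cdots\phi(l_q)$, where each $l_i\in F$ is trivial in $L'$ and
$$|k|+\sum_i\big(|l_i|+\Area_B(\sigma(l_i))\big)=O(r).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h\in E$ and $\pi(h)=z^N$. Put $w=\beta(h)=\beta'(h)$, and consider the sequence
$$wz^N,\qquad sws^{-1},\qquad scwc^{-1}s^{-1},\qquad cwc^{-1},\qquad w.$$
Any two consecutive terms are the values at $h$ of two fixed homomorphisms $M\to G$ which agree in $Q$. To see this, read $w$ as $\beta(h)$ in the first and third pairs, and as $\beta'(h)$ in the second and fourth. Apply Lemma \ref{fibre}(2) four times and multiply. We find that $u^N=(wz^Nw^{-1},1)$ has length $O(|h|)$.

(2) By Lemma \ref{fibre}(1), $\Area(z^N)=O(r)$. Apply Lemma \ref{annuli}. The retraction $G\to B$ which kills $A$ and $s$ maps $\cR$ into $\cR_B\cup\{1\}$, and it maps $g'_i$ to $\sigma(l_i)$. Hence $\Area_B(\sigma(l_i))\le\Area(g'_i)$. In particular, $l_i$ is trivial in $L'$, so $\phi(l_i)$ is a power of $z$.

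Now project the product of Lemma \ref{annuli} from $B\times A$ to $A$. Each element of $\cR_0$ maps to $1$ or $z$, and each $g_i$ maps to $1$ or $\phi(l_i)$. All these images are central, and the statement follows.
\end{proof}

\begin{prop}\label{realize}
There are a finitely generated group $\Gamma$, of degree bounded in terms of $m$, and an element $u\in\Gamma$ with $|u^N|_\Gamma=\Theta(\kappa(z^N))$.
\end{prop}

\begin{proof}
Take $K'=K$ and $L'=L$, add no generators, and let $\cR_B$ consist of the commutators $[c,\beta'(b)]$. Take $G'$ to be free. The upper bound is Lemma \ref{bounds}(1). In Lemma \ref{bounds}(2) we have $\kappa(\phi(l_i))\le\Area_B(\sigma(l_i))$, by Lemma \ref{bands}. Since $\kappa$ is subadditive, $\kappa(z^N)=O(|u^N|_\Gamma)$.
\end{proof}

Propositions \ref{pay} and \ref{realize} define the constant $d$ and give the following.

\begin{cor}\label{main}
For every $\cD$ as in Proposition \ref{pay}, there are a finitely generated $\Gamma\le\SL_d(\z)$ and $u\in\Gamma$ such that $\ell_\cD(N)=O(|u^N|_\Gamma)$ for all $N$, and
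$$|u^N|_\Gamma=O\big(n+\tau(N,n)\lg^\gamma\tau(N,n)\big)\quad\text{for all }(N,n)\in\cD.$$
In particular, $|u^N|_\Gamma=O(n)$ on any set of pairs accepted in time $O(n/\lg^\gamma n)$.
\end{cor}

\section{Possible Growth and Distortion in Linear Groups}\label{proofs}

\begin{proof}[Proof of Theorem \ref{length} Part (1)]
Clearly (b) implies (a). Assume (a), and put $r=|u^N|_\Gamma$. We claim that $u^N$ can be computed from $N$ in $O(r\lg^3r)$ steps.

If $u$ has an eigenvalue of modulus greater than $1$, then $|N|=O(r)$, and we multiply $|N|$ matrices. Otherwise some power $u^q$ is unipotent, by Kronecker's theorem. On each residue class of $N$ modulo $q$, the entries of $u^N$ are then fixed polynomials in $N$. They are not all constant, because $u$ has infinite order. Hence $\lg|N|=O(r)$, and we evaluate these polynomials. This proves the claim.

Consider the machine which writes down a word in the generators of $\Gamma$, multiplies it out, and accepts $N$ if the result is $u^N$. Its time lies between $r$ and $O(r\lg^3r)$. This gives (c).

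Assume (c), and let $\tau(N)$ be the time of the machine. Let $\cD$ consist of the pairs $(N,n)$ such that $N\neq0$ has an accepting computation of length $n$. With a step counter, such a pair is accepted in time $O(n\lg n)$. Corollary \ref{main} gives $\Gamma$ and $u$ with $|u^N|_\Gamma=O(\tau(N)\lg^{\gamma+1}\tau(N))$.

On the other hand, $\ell(N)\le Cn\lg^Cn$ for all $(N,n)\in\cD$. By subadditivity, $\ell\le C\ell_\cD\lg^C\ell_\cD$. Since $\ell_\cD(N)=O(|u^N|_\Gamma)$, condition (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length} Part (2)]
Take $\cD=\{(N,\ell(N)):N\ne0\}$. Then $\ell_\cD=\ell$, and each pair $(N,n)\in\cD$ is accepted in time $O(n/\lg^\gamma n)$. Apply Corollary \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functions}]
Take $\cD=\{(N,n):|N|\le f(n)\}$. Its pairs are accepted in time $O(n/\lg^\gamma n)$, by computing $f(n)$ and comparing. Superadditivity gives $\ell_\cD(N)=\min\{n:f(n)\ge|N|\}$ for $N\ne0$; this is the length function used in \cite{DO}. By Corollary \ref{main}, $|u^N|_\Gamma=\Theta(\ell_\cD(N))$. The set $\{N:\ell_\cD(N)\le r\}$ is the interval $[-f(r),f(r)]$, so both invariants are equivalent to $f$.
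\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Clearly (2) implies (1).

Assume (3), and fix an integer $q>C$, with $C$ as in Definition \ref{adm}. Let $\cD$ consist of $(1,1)$ and of the pairs $(N,2^{qj})$ such that, for some accepted pair $(i,j)$,
$$|N|\le2^{qi}\quad\text{if }\alpha>1,\qquad\qquad|N|\le2^{2^{qi}}\quad\text{if }\alpha<1.$$
Take $\Gamma$ and $H=\langle u\rangle$ from Corollary \ref{main}. Every pair $(N,n)\in\cD$ satisfies $|N|\le f_\alpha(n)$. So $\ell_\cD(N)\le r$ implies $|N|\le r^\alpha$ if $\alpha>1$, and $|N|\le r2^{r^\alpha}$ if $\alpha<1$. Hence $g_H^\Gamma\preceq\Delta_H^\Gamma\preceq f_\alpha$.

Conversely, let $n=2^{qj}$ and $\varepsilon=2^{-qC/\alpha}$. If $|N|\le f_\alpha(\varepsilon n)$, then $(N,n)$ lies in $\cD$ and is accepted in time
$$O\big(2^{Cj}+j^{O(1)}\lg|N|\big)=O(n/\lg^\gamma n).$$
For all these $N$ we have $|u^N|_\Gamma=O(n)$. The numbers $n$ form a geometric progression, so $f_\alpha\preceq g_H^\Gamma$. This proves (2).

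Assume (1), for a subgroup $H=\langle u\rangle$ of $\Gamma$. Since $u$ is distorted, it has a nontrivial unipotent power $v$ \cite{LMR}. As $v$ has infinite order, the field has characteristic zero. So $v$ and $v^2$ have the same Jordan form, and $tvt^{-1}=v^2$ for some matrix $t$.

In the group $\langle\Gamma,t\rangle$, Horner's rule converts the binary expansion of $N$ into a word of length $O(\lg|N|)$ for $u^N$. Finitely generated linear groups in characteristic zero have word problem solvable in polynomial time \cite{LZ}. So an equality $w=u^N$ in $\Gamma$ can be checked in time polynomial in $|w|+\lg|N|$.

Write $\nu(N)=N$ if $\alpha>1$, and $\nu(N)=\lg N$ if $\alpha<1$. There is an integer $C$ such that $\nu(\Delta_H^\Gamma(2^j))$ is at most $2^{\alpha j+C}$ for all $j$, and at least $2^{\alpha j-C}$ for large $j$. Let a machine accept $(i,j)$ if $i=0$, or if it can guess $N\ge1$ with $\nu(N)\ge2^{i+C}$ and a word of length at most $2^j$ equal to $u^N$.

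Every accepted pair has $i\le\alpha j$. For large $j$, the pair with $i=\lfloor\alpha j\rfloor-2C$ is accepted in time $2^{O(j)}$. Hence $\alpha$ is admissible.
\end{proof}

\section{Finitely Presented Linear Groups}\label{fp}

Recall that a group has type $F_3$ if it has a classifying space with finite $3$-skeleton. Polycyclic groups have this property. So does an HNN extension of a group of type $F_3$ along a finitely presented subgroup. The next lemma follows the scheme of \cite{BBMS}.

\begin{lemma}\label{rips}
In the setting of Lemma \ref{fibre}, suppose that $G$ is finitely presented and of finite degree, and that $Q$ has type $F_3$. Then $G'$ can be chosen so that $\Gamma$ is finitely presented and of finite degree.
\end{lemma}

\begin{proof}
By the version of the Rips construction due to Haglund and Wise \cite{HW}, every finitely presented group is the quotient of a hyperbolic subgroup of some $\SL_m(\z)$ by a finitely generated normal subgroup. Take such a group $G'$ for $Q$.

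The asymmetric 1-2-3 theorem \cite{BHMS} states that the fibre product of two epimorphisms from finitely presented groups onto a group of type $F_3$ is finitely presented, provided that one of the two kernels is finitely generated. It applies to $\Gamma\le G\times G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{presented} Part (1)]
Let $\theta$ be the automorphism of $A$ given by conjugation by $\mathrm{diag}(\lambda,1,1)$, so that $\theta(z^a)=z^{\lambda a}$. In Lemma \ref{annuli} take $G_0=A$, an epimorphism $\sigma:F\to A$, $\sigma'=\theta\sigma$ and $\cR_0=\{z\}$. Then
$$Q=(A\rtimes_\theta\z)/\{z^a:a\in\cO\}.$$
This group is polycyclic, and the elements of $A$ of finite area are exactly the $z^a$. Take $\Gamma$ from Lemma \ref{rips}, and put $u=(z,1)$.

By Lemmas \ref{fibre}(2) and \ref{digits}, the element $(sz^as^{-1}z^{-\lambda a},1)$ has length $O(\lg\|a\|)$ in $\Gamma$. Conjugation by a lift of $s$ changes lengths by a bounded amount. So the lengths of $(z^a,1)$ and $(z^{\lambda a},1)$ differ by $O(\lg\|a\|)$.

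Expand $N$ as in Lemma \ref{digits}, and apply Horner's rule to the positive and to the negative powers of $\lambda$. There are $O(\lg|N|)$ steps, and each adds $O(\lg|N|)$ to the length. Thus $|u^N|_\Gamma=O(\lg^2|N|)$.

For the lower bound let $h(t)=\ln^2(e+t)-1$ for $t\geq0$. This function is increasing and concave with $h(0)=0$, so it is subadditive. Since $\lambda<e$, we have $h(\lambda t)\le h(t)+3\ln(e+t)$. We prove by induction on the area that $h(\|a\|)\le C\,\Area(z^a)$, for a sufficiently large constant $C$.

Apply Lemma \ref{annuli} to $z^a$. Each $g_i'$ has smaller area than $z^a$. So $g'_i=z^{a_i}$ and $g_i=z^{\lambda^{\pm1}a_i}$ for some $a_i\in\cO$. One of these two elements is $\sigma(l_i)$, whence $3\ln(e+\|a_i\|)\le C|l_i|$ by Lemma \ref{digits}. Taking also $C\ge h(1)$, we get
$$h(\|a\|)\le k\,h(1)+\sum_ih(\lambda\|a_i\|)\le Ck+\sum_i\big(C\,\Area(g'_i)+C|l_i|\big)\le C\,\Area(z^a).$$
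Lemma \ref{fibre}(1) now gives $\lg^2|N|=O(|u^N|_\Gamma)$ for $N\neq0$.
\end{proof}

For Part (2) we need to enlarge $L$ to a finitely presented group while keeping control of $z$.

\begin{lemma}\label{central}
Let $\Lambda$ be a finitely generated, recursively presented group with a central element $z$ of infinite order. Then $\Lambda$ embeds in a finitely presented group $U$ in which $z$ is central and $\Delta_{\langle z\rangle}^U(r)\preceq r\,\Delta_{\langle z\rangle}^\Lambda(r)$.
\end{lemma}

\begin{proof}
Write $\Lambda=F/R$ with $F$ free of finite rank, and let $D=F*_RF'$ be the double of $F$ along $R$. Let $\rho:D\to\Lambda$ be the quotient map on $F$ and the trivial map on $F'$. By Olshanskii's theorem \cite{O2}, every finitely generated, recursively presented group embeds without distortion in a finitely presented group. Take such an embedding $D\le P$.

Let $U$ be the HNN extension of $P\times\Lambda$ whose stable letter $t$ conjugates $(w,z^k)$ to $(w,\rho(w)z^k)$, for all $w\in D$ and $k\in\z$. The element $z$ is central in $U$.

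Apart from the relations of $\Lambda$, only finitely many relations are needed to define $U$. Those of $\Lambda$ follow from the others, by the rope trick. Indeed, a word $w\in R$ equals its copy $w'$ in $P$. The letter $t$ commutes with $w'$, and it conjugates $w$ to the product of $w$ with the same word in the generators of $\Lambda$. So that word is trivial, and $U$ is finitely presented.

Consider a word of length $r$ equal to $z^N$ in $U$. By Britton's lemma, its letters $t^{\pm1}$ can be matched in non-crossing pairs with the following property. For each matched subword $v=t^{\pm1}v_0t^{\mp1}$, the words $v$ and $v_0$ represent $(w,z^{k(v)})$ and $(w,\rho(w)z^{k(v)})$ in some order, where $w\in D$ and $k(v)\in\z$. The retraction $U\to P$ gives $|w|_P\le|v|$. Hence $|\rho(w)|_\Lambda=O(|v|)$.

The word $v_0$ is a product of generators of $P\times\Lambda$ and of disjoint maximal matched subwords $v_1,\dots,v_q$. Comparing $\Lambda$-coordinates, we see that $z^{k(v)-\sum k(v_i)}$ has length $O(|v|)$ in $\Lambda$. In the same way, $z^{N-\sum k(v)}$ has length $O(r)$ in $\Lambda$, where the sum is over the maximal matched subwords of the whole word. These exponents, at most $r+1$ in number, add up to $N$.
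\end{proof}

\begin{proof}[Proof of Theorem \ref{presented} Part (2)]
Take the set $\cD$ used for $f$ in Section \ref{proofs}, and the certificate for $\langle z\rangle$ given by Proposition \ref{pay}. By Proposition \ref{realize} and Section \ref{proofs}, both the number of $N$ with $\kappa(z^N)\le r$ and the largest such $N$ are equivalent to $f(r)$. We use the notation of Section \ref{construction}, and put
$$\Lambda=\{(l,a)\in L\times A:\chi(l)=a\langle z\rangle\}.$$
This group is generated by the central element $z=(1,z)$ and the pairs $(\sigma(b),\phi(b))$, for $b$ in the basis of $M*M'$. It is recursively presented, being a finitely generated subgroup of $K\times A$.

Suppose that $|z^N|_\Lambda\le r$. Then there is $l\in M*M'$ with $|l|\le r$ such that $\sigma(l)=1$ in $K$ and $\phi(l)=z^{N-k}$, where $|k|\le r$. By Lemma \ref{bands}, $\phi(l)$ is a product of at most $r$ powers of $z$, each of cost at most $r$. Hence $\Delta_{\langle z\rangle}^\Lambda\preceq rf(r)$. The group $U$ of Lemma \ref{central} therefore satisfies
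$$\Delta_{\langle z\rangle}^U\preceq r^2f(r)\preceq f(r).$$

Let $L'=(U\times A)/\langle(z,z)\rangle$, a finitely presented group. The map $(l,a)\mapsto((l,a),a)$ induces an embedding of $L=\Lambda/\langle z\rangle$ in $L'$. The projection $L'\to\bar A$ extends $\chi$.

The amalgam $K*_LL'$ is finitely presented, because $L$ is finitely generated. By \cite{BM} or \cite[Theorem 1.1]{OA}, it embeds in a group $K'$ of type $F_3$. Now \eqref{enlarge} holds, and $Q$ has type $F_3$. By Lemma \ref{rips}, the group $\Gamma$ of Section \ref{construction} can be chosen finitely presented and of finite degree. Let $H=\langle u\rangle$. Lemma \ref{bounds}(1) gives $f\preceq g_H^\Gamma$.

Since $\phi$ lifts the map $F\to L'\to\bar A$, there is a homomorphism $\phi':F\to U$ such that $(\phi',\phi):F\to U\times A$ lifts $F\to L'$. If $l\in F$ is trivial in $L'$, then $\phi'(l)$ and $\phi(l)$ are powers of $z$ with the same exponent.

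Suppose that $|u^N|_\Gamma\le r$. Lemma \ref{bounds}(2) then gives $z^N=z^k\phi'(l_1)\cdots\phi'(l_q)$ in $U$, with $|k|+\sum|l_i|=O(r)$. So $|z^N|_U=O(r)$. We conclude that
\[f\preceq g_H^\Gamma\preceq\Delta_H^\Gamma\preceq\Delta^U_{\langle z\rangle}\preceq f.\qedhere\]
\end{proof}

The factor $r^2$ lost in this argument matters for functions of polynomial growth, and we leave that case open.

\begin{question}
Can the group $\Gamma$ in Theorem \ref{functions} always be replaced by a finitely presented linear group? In particular, does some finitely presented linear group have a cyclic subgroup of distortion $r\lg r$?
\end{question}

\end{document}
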